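\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\dv}{\operatorname{div}}

\title[Tension and stress of almost-holomorphic flows]{A short proof of tension and stress convergence for almost-holomorphic harmonic map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider harmonic map flow from a closed surface into a compact K\"ahler manifold of nonnegative holomorphic bisectional curvature, with bounded antiholomorphic differential $\Phi$. He--Li--Song proved that the tension field and the stress-energy tensor converge strongly in $L^2$ at a finite-time singularity, and that the outer energy scale is $O((T-t)/\sqrt{|\ln(T-t)|})$. We give a short proof of these theorems which uses no bubble tree, neck estimate or blow-up argument. They follow from the bound $\int_{B_r}|\nabla\Phi|^2\le C/|\ln r|$, valid on every ball and uniformly up to the singular time. We obtain this bound by comparing $\Phi$ with a heat semigroup whose coefficients are frozen in time.
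\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Harmonic map flow from a closed surface is smooth except at finitely many points of spacetime, by Struwe~\cite{Struwe}, and singularities do occur in finite time, by Chang--Ding--Ye~\cite{CDY}. Along suitable sequences of times, the flow splits into a body map and finitely many harmonic spheres; see Ding--Tian~\cite{DT} and Qing--Tian~\cite{QT}. The body map can be discontinuous~\cite{ToppingW}. Topping~\cite{ToppingH} showed that it is H\"older continuous if the energy is H\"older continuous in time, and Rupflin--Waldron--Woodward~\cite{RWW} recently obtained continuity for analytic targets when only one bubble forms at the point.

More is known for K\"ahler targets of nonnegative holomorphic bisectional curvature, where the antiholomorphic energy density obeys the Bochner inequality of Liu--Yang~\cite{LY}. Song--Waldron~\cite{SW} used it to bound the antiholomorphic differential when the antiholomorphic energy is small. They deduced that the body map is continuous and that no necks form. He--Li--Song~\cite{HLS} then proved that the tension field converges in $L^2$ at the singular time. In this setting, their theorem answers a question on the boundedness of the tension which they attribute to W.~Ding. Our purpose is to prove their results by a much shorter route.

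\subsection{Settings and known results}

Throughout, $(\Sigma,g,j)$ is a closed oriented Riemannian surface, and $(N,h,J)$ is a compact K\"ahler manifold of nonnegative holomorphic bisectional curvature, isometrically embedded in $\mathbb R^m$. The map $u:\Sigma\times[0,T)\to N$, with $T<\infty$, is a smooth solution of
\[
\partial_tu=\T(u):=\operatorname{tr}_g\nabla du .
\]
We use the notation of \cite{HLS}:
\begin{gather*}
e(u)=\tfrac12|du|^2,\qquad E(u;U)=\int_Ue(u),\qquad S(u)=u^*h-e(u)g,\\
\Phi=\tfrac12(du+J\circ du\circ j),\qquad \Psi=du-\Phi,\qquad
E_{\bar\partial}=\tfrac12\int_\Sigma|\Phi|^2,\qquad E_{\partial}=\tfrac12\int_\Sigma|\Psi|^2,
\end{gather*}
with $E(u)=E(u;\Sigma)$ and $E_0=E(u(0))$. By \cite{Struwe}, as $t\uparrow T$ the maps $u(t)$ converge to a body map $u_T$, weakly in $W^{1,2}(\Sigma)$ and in $C^\infty_{\rm loc}(\Sigma\setminus\mathcal S)$, where $\mathcal S$ is finite. Put $E_*=\lim_{t\uparrow T}E(u(t))$. With $U_a^R(p)=B_R(p)\setminus\overline{B_a(p)}$, the outer energy scale of \cite{SW} is
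\[
\lambda_{\varepsilon,\rho,p}(t)=\inf\Bigl\{\lambda\in[0,\rho]:\ \sup_{\lambda<r<\rho}E\bigl(u(t);U_{r/2}^r(p)\bigr)<\varepsilon\Bigr\},
\]
where the condition is vacuous for $\lambda=\rho$. The hypothesis on the flow is
\begin{equation}\tag{H}\label{H}
|\Phi|\le B\quad\text{on }\Sigma\times[0,T),\quad\text{with }B<\infty .
\end{equation}
The next three statements are Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{HLS}.

\begin{theorem}\label{thm:scale}
Assume \eqref{H}. If $p\in\mathcal S$, $\varepsilon>0$, and $\rho>0$ is small enough, then
\[
\lambda_{\varepsilon,\rho,p}(t)=O\biggl(\frac{T-t}{\sqrt{|\ln(T-t)|}}\biggr)\qquad(t\uparrow T).
\]
\end{theorem}

\begin{theorem}\label{thm:conv}
Assume \eqref{H}. Then $S(u(t))\to S(u_T)$ and $\T(u(t))\to\T(u_T)$ strongly in $L^2(\Sigma)$ as $t\uparrow T$. Hence $\|\T(u(t))\|_2$ is bounded on $[0,T)$ and tends to $\|\T(u_T)\|_2$.
\end{theorem}

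\begin{corollary}\label{cor:body}
Assume \eqref{H}. Then $u_T\in W^{2,2}(\Sigma,N)$ and
\[
E(u(t))=E_*+(T-t)\|\T(u_T)\|_2^2+o(T-t).
\]
\end{corollary}

The only earlier proof of Theorem~\ref{thm:conv} that we know is the one in \cite{HLS}. It starts from the bubble-tree decomposition, energy identity and neck decay estimates of \cite{SW}. Bubble regions are treated by a removable singularity theorem and a Liouville theorem for ancient solutions. Necks are treated by gradient estimates for the heat equation on annuli with a moving boundary.

\subsection{Main results}

We replace all of these steps by the following estimate, which makes no reference to bubbles and gives a rate of nonconcentration.

\begin{theorem}\label{thm:main}
Assume \eqref{H}. There is $C=C(\Sigma,N,B,E_0,T)$ such that, for all $t\in[T/2,T)$, $p\in\Sigma$ and $0<r\le1/2$,
\begin{align}
\int_{B_r(p)}|\T(u(t))|^2\le8\int_{B_r(p)}|\nabla\Phi(u(t))|^2&\le\frac{C}{|\ln r|},\label{eq:main-T}\\
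\int_{B_r(p)}|S(u(t))|^2&\le\frac{C}{\sqrt{|\ln r|}}.\label{eq:main-S}
\end{align}
\end{theorem}

Here is the idea. Up to a bounded error, $\Phi$ solves $\nabla_s\Phi+A_s\Phi=0$, where $A_s$ is a connection Laplacian plus a nonnegative potential. Fix $t$ and put $A=A_t$. During a time interval of length $\tau$, the operator $A_s$ is nearly constant outside boundedly many disks of radius about $\tau^{2/3}$. Inside the disks we know only that $\Phi$ is bounded. This is enough, because at the diffusion scale $\sqrt\tau$ the disks have capacity $O(1/|\ln\tau|)$, and the maximum principle gives
\[
\bigl\|\Phi(t-\tau)-e^{-\tau A}\Phi(t-2\tau)\bigr\|_2\le\frac{C\sqrt\tau}{|\ln\tau|}.
\]
For $\tau=2^{-n}$, this error contributes $O(1/n)$ to $\|\nabla\Phi(t)\|_2$. The contributions of different $n$ are almost orthogonal, and $\sum n^{-2}<\infty$. This leads to \eqref{eq:main-T}. The bound \eqref{eq:main-S} then follows from Wente's inequality, applied to the Hopf differential.

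Several ingredients come from earlier work. The evolution equation for $\Phi$ appears in \cite{HLS}, and its scalar form in \cite{LY,SW}. The use of the stress bound to propagate small energy for longer than the parabolic time is due to Song--Waldron~\cite{SW}. Testing a Bochner formula against a logarithmic cutoff, and bounding the outer scale by the local tension, follow \cite[Section~3]{HLS}, where the tension is estimated only after integration in time. Freezing a time-dependent operator is the classical method of Sobolevskii and Tanabe (see \cite{Tanabe}). That holes of small capacity hardly affect a heat semigroup is familiar from Rauch--Taylor~\cite{RT}. We prove below everything that we take from these sources, except for standard $\varepsilon$-regularity.

For completeness we also prove the explicit criterion for \eqref{H} given in \cite[Theorem~1.4 and Corollary~1.6]{HLS}. Let $H_*$ be the maximum of the holomorphic sectional curvature of $N$, normalized to equal $1$ on the unit sphere.

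\begin{theorem}\label{thm:gap}
Suppose $H_*>0$ and set $\delta_N=4\pi/H_*$.
\begin{enumerate}
\item A nonconstant harmonic map $\omega:S^2\to N$ has $E_{\bar\partial}(\omega)\ge\delta_N$ if it is not holomorphic, and $E_\partial(\omega)\ge\delta_N$ if it is holomorphic.
\item If $E_{\bar\partial}(u(0))<\delta_N$, then \eqref{H} holds, and so all the results above apply.
\end{enumerate}
\end{theorem}

This theorem is independent of the others, and we claim no novelty for its proof. We do not treat the higher-genus version of the gap or its equality case, which are also studied in \cite{HLS}.

Section~\ref{sec:prelim} collects identities and standard tools. Section~\ref{sec:frozen} compares $\Phi$ with the frozen semigroup, and Section~\ref{sec:nonconc} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:scale} and~\ref{thm:conv} and Corollary~\ref{cor:body} are deduced in Section~\ref{sec:terminal}, and Theorem~\ref{thm:gap} is proved in Section~\ref{sec:gap}.

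\section{Preliminaries and analytic inputs}\label{sec:prelim}

Until Section~\ref{sec:gap} we assume \eqref{H}. Constants $C$, and the thresholds implicit in the words ``small'' and ``large'', depend only on $\Sigma,N,B,E_0,T$ unless we say otherwise. Repeated indices are summed.

\subsection{Tension, stress, and the evolution of \texorpdfstring{$\Phi$}{Phi}}

Take an orthonormal frame $e_1$, $e_2=je_1$, and write $u_i=du(e_i)$, $X=\Phi(e_1)$, $Y=\Psi(e_1)$. Then
\[
\Phi(e_2)=-JX,\qquad\Psi(e_2)=JY,\qquad u_1=X+Y,\qquad u_2=JY-JX .
\]
Since $J$ and $j$ are parallel and $\nabla du$ is symmetric,
\begin{equation}\label{eq:div}
\T=2\dv\Phi,\qquad\text{so}\qquad|\T|^2\le8|\nabla\Phi|^2,\quad|\nabla\T|\le C|\nabla^2\Phi| .
\end{equation}
Both $\Phi$ and $\Psi$ are conformal linear maps, and they are orthogonal to each other. Hence $S=h(\Phi\otimes\Psi)+h(\Psi\otimes\Phi)$ and $|S|\le2B|du|$. The standard identities $\dv S=\langle\T,du\rangle$ and $\partial_te=\dv\langle\T,du\rangle-|\T|^2$ give, for every $\zeta\in C^\infty(\Sigma)$,
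\begin{equation}\label{eq:energy}
\frac d{dt}\int\zeta\,e(u)+\int\zeta|\T|^2=-\int\langle\T,du(\nabla\zeta)\rangle=\int\langle S,\nabla^2\zeta\rangle .
\end{equation}
In particular $E(u(t))\le E_0$ and $\|S(u(t))\|_2\le C$.

Let $R$ be the curvature tensor of $N$, with $R(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$, and put
\[
\R_\Phi=J\,R(X,JX),\qquad\R_\Psi=J\,R(Y,JY).
\]
These endomorphisms of $u^*TN$ do not depend on the frame. Each is a product of two commuting skew endomorphisms, and so is symmetric. The curvature hypothesis says that $\langle R(Y,JY)JZ,Z\rangle\ge0$ for all $Z$, that is, $\R_\Psi\ge0$.

\begin{lemma}\label{lem:evolution}
Let $A_t=\nabla^*\nabla+\R_\Psi$, acting on sections of $\mathcal E_t=T^*\Sigma\otimes u(t)^*TN$. Then
\begin{equation}\label{eq:evolution}
\nabla_t\Phi+A_t\Phi=-K_\Sigma\Phi+\R_\Phi\Phi .
\end{equation}
Under \eqref{H}, the right side is bounded by $C$.
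\end{lemma}

\begin{proof}
Commuting derivatives in $\nabla_tdu=\nabla\T$ gives the usual formula
\[
(\nabla_t+\nabla^*\nabla)du=-K_\Sigma\,du+R(u_1,u_2)\,du\circ j .
\]
The projection $\xi\mapsto\frac12(\xi+J\circ\xi\circ j)$ is parallel. It commutes with $R(u_1,u_2)$ and with composition by $j$. Applying it and using $\Phi\circ j=-J\Phi$, we get
\[
(\nabla_t+\nabla^*\nabla)\Phi=-K_\Sigma\Phi-JR(u_1,u_2)\Phi .
\]
Finally, $R(X,JY)=R(Y,JX)$, so $JR(u_1,u_2)=\R_\Psi-\R_\Phi$.
\end{proof}

\subsection{Linear estimates}

Let $A=\nabla^*\nabla+V$ act on a metric bundle over $\Sigma$ with a metric connection, where $V\ge0$ is smooth and symmetric. Every smooth section satisfies
\begin{equation}\label{eq:bochner}
\tfrac12\Delta|\eta|^2=|\nabla\eta|^2+\langle V\eta,\eta\rangle-\langle A\eta,\eta\rangle .
\end{equation}
Since $|\nabla|\eta||\le|\nabla\eta|$, this gives Kato's inequality~\cite{Kato} for time-dependent sections:
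\begin{equation}\label{eq:kato}
(\partial_s-\Delta)|\eta|\le|(\partial_s+A)\eta|\qquad\text{wherever }\eta\ne0 .
\end{equation}
The maximum principle and the spectral theorem then give, respectively,
\begin{equation}\label{eq:semigroup}
\|e^{-sA}\eta\|_\infty\le\|\eta\|_\infty,\qquad\|Ae^{-sA}\eta\|_2\le s^{-1}\|\eta\|_2 .
\end{equation}
For the scalar heat semigroup on $\Sigma$ we use the standard bounds
\begin{equation}\label{eq:heat}
\|e^{s\Delta}f\|_2\le\|f\|_2,\qquad\|e^{s\Delta}f\|_2\le Cs^{-1/2}\|f\|_1\qquad(0<s\le1).
\end{equation}

\begin{lemma}\label{lem:cutoff}
For $p\in\Sigma$ and $0<a<b$ with $b$ small, there is a smooth function $\chi:\Sigma\to[0,1]$, equal to $1$ on $\overline{B_a(p)}$ and to $0$ outside $B_b(p)$, such that
\[
\|\Delta\chi\|_1\le\frac C{\ln(b/a)},\qquad\|\chi\|_2\le Cb .
\]
\end{lemma}

\begin{proof}
Fix a smooth $\vartheta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. With $r=d(\cdot,p)$ and $\ell=\ln(b/a)$, set $\chi=\vartheta(\ell^{-1}\ln(r/a))$. The function $\Delta\ln r$ is bounded for $0<r\le b$. So $|\Delta\chi|\le C(\ell r)^{-2}+C\ell^{-1}$ on $U_a^b(p)$, and we integrate.
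\end{proof}

\subsection{Two classical results}

Apart from linear theory and the existence of $u_T$, Sections~\ref{sec:frozen}--\ref{sec:terminal} rely only on the following two facts.

\begin{proposition}[$\varepsilon$-regularity; \cite{Struwe}, see also {\cite[Theorem~3.4]{SW}}]\label{prop:eps}
There are $\varepsilon_0,r_0,C_k>0$, depending only on $\Sigma$ and $N$, with this property. If $r\le r_0$ and a smooth harmonic map flow has $E(u(s');B_r(x))\le\varepsilon_0$ for all $s'\in[s-r^2,s]$, then
\[
|\nabla^kdu|\le C_kr^{-k-1}\quad\text{on }B_{r/2}(x)\times[s-r^2/4,s],\qquad k\ge0 .
\]
\end{proposition}

For functions on a planar disk $D$, write $\{v,w\}=\partial_1v\,\partial_2w-\partial_2v\,\partial_1w$. For $\mathbb R^m$-valued functions the products are scalar products.

\begin{proposition}[Wente \cite{Wente}; see {\cite[Theorem~3.1.2]{Helein}}]\label{prop:wente}
If $v,w\in W^{1,2}(D)$, then the solution of $\Delta\beta=\{v,w\}$, $\beta|_{\partial D}=0$, is continuous, and $\|\beta\|_\infty+\|d\beta\|_2\le C\|dv\|_2\|dw\|_2$. The constant does not depend on the disk.
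\end{proposition}

\section{Comparison with the frozen equation}\label{sec:frozen}

Fix $t\in[T/2,T)$, and write $\mathcal E=\mathcal E_t$ and $A=A_t$. We identify each $\mathcal E_s$ isometrically with $\mathcal E$ by parallel transport along the curves $s\mapsto u(x,s)$. Then $\nabla_s$ becomes $\partial_s$, every $\Phi(s)$ is a section of $\mathcal E$ bounded by $B$, and every $A_s$ acts on $\mathcal E$. The goal of this section is the following estimate.

\begin{proposition}\label{prop:frozen}
For all small $\tau>0$,
\[
\bigl\|\Phi(t-\tau)-e^{-\tau A}\Phi(t-2\tau)\bigr\|_2\le\frac{C\sqrt\tau}{|\ln\tau|}.
\]
\end{proposition}

We take $\tau\le T/6$ and set
\[
\delta=\tau^{2/3},\qquad I=[t-2\tau,t].
\]

\subsection{Regularity outside finitely many disks}

\begin{lemma}\label{lem:disks}
There are points $p_1,\dots,p_l$, with $l\le C$, such that the set $\Omega=\Sigma\setminus\bigcup_i\overline{B_{4\delta}(p_i)}$ satisfies
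\begin{equation}\label{eq:good}
\delta|du|+\delta|\nabla\Phi|+\delta^2|\nabla^2\Phi|\le C\qquad\text{on }\Omega\times I .
\end{equation}
\end{lemma}

\begin{proof}
Choose a maximal family of disjoint balls $B_{2\delta}(p_i)$ in each of which $u(t-3\tau)$ has energy at least $\varepsilon_0/2$. There are at most $2E_0/\varepsilon_0$ of them. If $x\in\Omega$, then $B_{2\delta}(x)$ meets none of these balls, so $E(u(t-3\tau);B_{2\delta}(x))<\varepsilon_0/2$.

Let $0\le\zeta\le1$ equal $1$ on $B_\delta(x)$ and vanish outside $B_{2\delta}(x)$, with $|\nabla^2\zeta|\le C\delta^{-2}$. By \eqref{eq:energy},
\[
\frac d{ds}\int\zeta\,e(u(s))\le\|S\|_2\|\nabla^2\zeta\|_2\le\frac C\delta .
\]
As $\tau/\delta=\tau^{1/3}$ is small, $E(u(s);B_\delta(x))\le\varepsilon_0$ for all $s\in[t-3\tau,t]$.

Since $\delta^2\le\tau$, Proposition~\ref{prop:eps} gives $|\nabla^kdu|\le C_k\delta^{-k-1}$ on $B_{\delta/2}(x)\times[s-\delta^2/4,s]$ for each $s\in I$. After this cylinder is rescaled to unit size, \eqref{eq:evolution} is a homogeneous linear heat system for $\Phi$ whose coefficients are bounded together with their derivatives. Interior estimates give $\delta^k|\nabla^k\Phi|(x,s)\le C\sup|\Phi|\le CB$ for $k=1,2$.
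\end{proof}

\subsection{Variation of the coefficients}

\begin{lemma}\label{lem:error}
There is a Lipschitz function $F\ge0$ on $\Sigma$, with $\|F\|_2\le C\tau^{-1/3}$, such that
\[
|(\partial_s+A)\Phi|\le F\qquad\text{on }\Omega\times I .
\]
\end{lemma}

\begin{proof}
Write the spatial connection at time $s$ as $\nabla^s=\nabla^t+\Gamma(s)$, and put $V(s)=\R_{\Psi(s)}$. Expanding $\nabla^t=\nabla^s-\Gamma$ gives
\begin{equation}\label{eq:difference}
(A-A_s)\Phi=2\Gamma_i\nabla^s_i\Phi+(\nabla^s_i\Gamma_i)\Phi-\Gamma_i\Gamma_i\Phi+\bigl(V(t)-V(s)\bigr)\Phi .
\end{equation}
We have $\Gamma(t)=0$ and $\partial_s\Gamma_i=R(\T,u_i)$. Therefore
\[
\nabla^s_i\,\partial_s\Gamma_i=(\nabla_{u_i}R)(\T,u_i)+R(\nabla_i\T,u_i),
\]
because the remaining term is $R(\T,\T)=0$. Also $|\partial_sV|\le C(|\T||du|^2+|\nabla\T||du|)$, since $\nabla_sdu=\nabla\T$. By \eqref{eq:div} and \eqref{eq:good}, on $\Omega\times I$,
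\begin{equation}\label{eq:rates}
|\partial_s\Gamma|\le C\delta^{-1}|du|,\qquad|\nabla^s_i\,\partial_s\Gamma_i|+|\partial_sV|\le C\delta^{-2}|du| .
\end{equation}

Define $G(x)=\int_I|du(x,s)|\,ds$ on $\Sigma$. This function is Lipschitz, $\|G\|_2\le C\tau$, and $G\le C\tau/\delta\le C$ on $\Omega$. Integrating \eqref{eq:rates} in time, we find on $\Omega\times I$ that
\[
|\Gamma|\le C\delta^{-1}G\le C\delta^{-1},\qquad|V(t)-V(s)|\le C\delta^{-2}G,
\]
and
\[
|\nabla^s_i\Gamma_i(s)|=\biggl|\int_s^t\Bigl(\nabla^\sigma_i\,\partial_\sigma\Gamma_i+\bigl[\Gamma_i(s)-\Gamma_i(\sigma),\,\partial_\sigma\Gamma_i\bigr]\Bigr)d\sigma\biggr|\le C\delta^{-2}G .
\]
So each term on the right of \eqref{eq:difference} is bounded by $C\delta^{-2}G$. By Lemma~\ref{lem:evolution}, we may take $F=C(1+\delta^{-2}G)$. Its $L^2$ norm is at most $C(1+\tau\delta^{-2})\le C\tau^{-1/3}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:frozen}}

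\begin{proof}
Put $s_0=t-2\tau$ and $\eta(s)=\Phi(s)-e^{-(s-s_0)A}\Phi(s_0)$ for $s\in I$. Then $\eta(s_0)=0$, and $|\eta|\le2B$ on all of $\Sigma$ by \eqref{eq:semigroup}. By \eqref{eq:kato} and Lemma~\ref{lem:error},
\[
(\partial_s-\Delta)|\eta|\le F\qquad\text{at points of }\Omega\times I\text{ where }\eta\ne0 .
\]
Apply Lemma~\ref{lem:cutoff} at each $p_i$ with radii $4\tau^{2/3}$ and $\tau^{3/5}$, and let $\chi$ be the sum of the $l$ cutoffs. Then $\chi\ge1$ on $\Sigma\setminus\Omega$, and
\[
\|\Delta\chi\|_1\le\frac C{|\ln\tau|},\qquad\|\chi\|_2\le C\tau^{3/5}.
\]
Consider the nonnegative barrier
\[
W(s)=2B\chi+\int_0^{s-s_0}e^{\sigma\Delta}\bigl(F+2B|\Delta\chi|\bigr)\,d\sigma .
\]
The source is Lipschitz, so $W$ is a classical solution of
\[
(\partial_s-\Delta)W=F+2B\bigl(|\Delta\chi|-\Delta\chi\bigr)\ge F .
\]
Moreover, $W\ge2B\ge|\eta|$ on $\Sigma\setminus\Omega$. Thus $|\eta|-W$ is a smooth subsolution of the heat equation wherever it is positive, in the sense of having one time and two space derivatives there, and it is nonpositive at $s=s_0$. The maximum principle gives $|\eta|\le W$ on $\Sigma\times I$. By \eqref{eq:heat},
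\[
\|\eta(t-\tau)\|_2\le C\|\chi\|_2+\tau\|F\|_2+C\sqrt\tau\,\|\Delta\chi\|_1
\le C\Bigl(\tau^{3/5}+\tau^{2/3}+\frac{\sqrt\tau}{|\ln\tau|}\Bigr).
\]
The last term dominates for small $\tau$.
\end{proof}

\section{Nonconcentration of tension and stress}\label{sec:nonconc}

We now prove Theorem~\ref{thm:main}. By a covering argument, it suffices to treat small $r$.

\subsection{The tension estimate}

\begin{proof}[Proof of \eqref{eq:main-T}]
Keep the notation of Section~\ref{sec:frozen}, with $\nabla=\nabla^t$. For large $n$, put
\[
\tau_n=2^{-n},\qquad\xi_n=e^{-\tau_nA}\Phi(t-\tau_n),\qquad\eta_n=\Phi(t-\tau_n)-e^{-\tau_nA}\Phi(t-2\tau_n).
\]
Then $\xi_n-\xi_{n-1}=e^{-\tau_nA}\eta_n$. The flow is smooth at time $t$, so $\xi_n\to\Phi(t)$ in $L^2$. For large $k$ we therefore have
\[
\Phi(t)=\xi_k+\sum_{n>k}e^{-\tau_nA}\eta_n\quad\text{in }L^2,\qquad\text{with}\qquad\frac{\|\eta_n\|_2^2}{\tau_n}\le\frac C{n^2}
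\]
by Proposition~\ref{prop:frozen}. We estimate the sum globally and $\xi_k$ locally.

\medskip\noindent\emph{The sum.}
Take an orthonormal eigenbasis of $A$, with eigenvalues $\mu_\alpha\ge0$, and let $c_{n\alpha}$ be the coefficients of $\eta_n$. For $\mu>0$,
\[
\sum_n\tau_n\mu\,e^{-2\tau_n\mu}\le2\mu\int_0^\infty e^{-2\sigma\mu}\,d\sigma=1 .
\]
Using $\nabla^*\nabla\le A$, and then the Cauchy--Schwarz inequality in $n$, we obtain
\begin{equation}\label{eq:tail}
\|\nabla(\Phi(t)-\xi_k)\|_2^2\le\sum_\alpha\mu_\alpha\Bigl(\sum_{n>k}e^{-\tau_n\mu_\alpha}c_{n\alpha}\Bigr)^2
\le\sum_\alpha\sum_{n>k}\frac{c_{n\alpha}^2}{\tau_n}\le\frac Ck .
\end{equation}

\medskip\noindent\emph{The term $\xi_k$.}
By \eqref{eq:semigroup}, $|\xi_k|\le B$ and $\|A\xi_k\|_2\le C2^k$. Let $\chi$ be the cutoff of Lemma~\ref{lem:cutoff} at $p$, with radii $8^{-k}$ and $4^{-k}$. Integrating \eqref{eq:bochner} against $\chi$ gives
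\begin{equation}\label{eq:head}
\int_{B_{8^{-k}}(p)}|\nabla\xi_k|^2\le\tfrac12B^2\|\Delta\chi\|_1+B\|\chi\|_2\|A\xi_k\|_2\le\frac Ck+C2^{-k}.
\end{equation}

Given a small $r$, choose $k$ with $8^{-k-1}<r\le8^{-k}$. Then \eqref{eq:tail}, \eqref{eq:head} and \eqref{eq:div} prove \eqref{eq:main-T}.
\end{proof}

Covering $\Sigma$ by balls of a fixed radius, we also get
\begin{equation}\label{eq:global}
\|\nabla\Phi(u(t))\|_2+\|\T(u(t))\|_2\le C\qquad(T/2\le t<T).
\end{equation}

\subsection{The stress estimate}

\begin{proof}[Proof of \eqref{eq:main-S}]
Use a conformal coordinate $z=x_1+ix_2$ centered at $p$, in which $g=e^{2\varphi}|dz|^2$. By translating the charts of a finite atlas, we may assume that the size of the chart and the $C^1$ norm of $\varphi$ are controlled independently of $p$. In this proof, $u=u(t)$, $u_i=\partial_iu$, and
\[
X=\Phi(\partial_1)=\tfrac12(u_1+Ju_2).
\]
As $\mathbb R^m$-valued functions, $X$ and $JX$ are bounded, and their derivatives are bounded pointwise by $C(|\nabla\Phi|+|du|+1)$. By \eqref{eq:global},
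\begin{equation}\label{eq:X}
\|dX\|_2+\|d(JX)\|_2\le C .
\end{equation}

The Hopf differential $q=|u_1|^2-|u_2|^2-2i\langle u_1,u_2\rangle$ has modulus comparable to $|S|$, and
\begin{equation}\label{eq:hopf}
\partial_{\bar z}q=\langle\T_0,u_1\rangle-i\langle\T_0,u_2\rangle,\qquad
\T_0:=e^{2\varphi}\T=2(\nabla_1X-J\nabla_2X).
\end{equation}
Substitute $u_1=2X-Ju_2$ in $\langle\nabla_1X,u_1\rangle$, and $Ju_2=2X-u_1$ in $\langle\nabla_2X,Ju_2\rangle$. This gives
\begin{align*}
\tfrac12\langle\T_0,u_1\rangle&=\langle\nabla_1X,u_1\rangle-\langle J\nabla_2X,u_1\rangle=\{JX,u\}+\partial_1|X|^2,\\
\tfrac12\langle\T_0,u_2\rangle&=\langle\nabla_1X,u_2\rangle+\langle\nabla_2X,Ju_2\rangle=\{X,u\}+\partial_2|X|^2 .
\end{align*}
Here covariant derivatives may be replaced by ordinary ones, since they are paired with tangent vectors. Thus $\partial_{\bar z}q$ is a sum of Jacobians and of a term bounded in $L^2$.

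On the disk $D_b=\{|z|<b\}$, with $b$ small, solve $\Delta\beta=\partial_{\bar z}q$ with $\beta=0$ on the boundary. Proposition~\ref{prop:wente} and \eqref{eq:X} bound the contribution of the Jacobians to $\|\beta\|_\infty$. The Green function, which lies in $L^2$, bounds the contribution of the other term. Hence $\|\beta\|_\infty\le C$. By \eqref{eq:hopf} and \eqref{eq:main-T},
\[
\int_{D_b}|d\beta|^2\le\|\beta\|_\infty\int_{D_b}|\partial_{\bar z}q|\le C\|\T\|_{L^2(D_b)}\|du\|_2\le\frac C{\sqrt{|\ln b|}} .
\]
The function $q-4\partial_z\beta$ is holomorphic and has norm at most $C$ in $L^2(D_b)$. By the mean value inequality, its norm in $L^2(D_{b^2})$ is at most $Cb$. Therefore
\[
\int_{D_{b^2}}|q|^2\le\frac C{\sqrt{|\ln b|}}+Cb^2 .
\]
Taking $b^2=Cr$, so that $B_r(p)\subset D_{b^2}$, we obtain \eqref{eq:main-S}.
\end{proof}

\section{Strong convergence and the outer energy scale}\label{sec:terminal}

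\subsection{Proofs of Theorem~\ref{thm:conv} and Corollary~\ref{cor:body}}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Both $\T(u(t))$ and $S(u(t))$ converge locally uniformly on $\Sigma\setminus\mathcal S$. By Fatou's lemma, their limits $\T(u_T)$ and $S(u_T)$ also satisfy the bounds of Theorem~\ref{thm:main}. Splitting $\Sigma$ into $\bigcup_{p\in\mathcal S}B_r(p)$ and its complement, we get
\[
\limsup_{t\uparrow T}\Bigl(\|\T(u(t))-\T(u_T)\|_2^2+\|S(u(t))-S(u_T)\|_2^2\Bigr)\le\frac{C\,\#\mathcal S}{\sqrt{|\ln r|}} .
\]
Now let $r\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:body}]
The expansion follows from $E(u(t))-E_*=\int_t^T\|\T(u(s))\|_2^2\,ds$ and Theorem~\ref{thm:conv}.

For the regularity, write $v=u_T$ and work in a conformal disk around $p\in\mathcal S$. The function $X=\frac12(v_1+Jv_2)$ is bounded. Regard $J$ as a smooth matrix-valued function on $N$ which vanishes on normal vectors. Differentiating $v_1=2X-Jv_2$ and $v_2=Jv_1-2JX$ gives, in distributions,
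\[
\Delta v=-\bigl(\partial_1(J\circ v)\,v_2-\partial_2(J\circ v)\,v_1\bigr)+2\partial_1X-2\partial_2(JX).
\]
The right side is a sum of Jacobians of $W^{1,2}$ functions and derivatives of bounded functions. By Proposition~\ref{prop:wente} and $L^p$ estimates, $v$ is continuous.

We can therefore express $v$ near $p$ in a holomorphic chart of $N$. There $\partial_{\bar z}v$ is bounded, so $dv\in L^4$ near $p$ by the Calder\'on--Zygmund estimate. It follows that
\[
\Delta v=e^{2\varphi}\T(v)+\mathrm{II}(v_i,v_i)\in L^2
\]
on a punctured neighborhood of $p$, where $\mathrm{II}$ is the second fundamental form of $N$. The equation holds across $p$, because no nonzero distribution supported at a point of the plane lies in $W^{-1,2}$. Hence $v\in W^{2,2}$ near $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scale}}

\begin{proof}
Take $\rho\le1/4$ so small that $2\rho$ is below the injectivity radius,
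\[
\overline{B_{2\rho}(p)}\cap\mathcal S=\{p\},\qquad E(u_T;B_{2\rho}(p))\le\varepsilon/2 .
\]
Let $t\ge T/2$ and suppose $\lambda=\lambda_{\varepsilon,\rho,p}(t)>0$. Then $E(u(t);U_{\lambda/2}^\lambda(p))\ge\varepsilon$. Otherwise, by continuity in the radius, a smaller $\lambda$ would be admissible in the definition.

Choose $0\le\zeta\le1$ equal to $1$ on $U_{\lambda/2}^\rho(p)$ and to $0$ outside $U_{\lambda/4}^{2\rho}(p)$, with $|\nabla\zeta|\le C/\lambda$ on $B_{\lambda/2}(p)$ and $|\nabla\zeta|\le C/\rho$ elsewhere. The integral $\int\zeta\,e(u(s))$ is at least $\varepsilon$ at $s=t$. As $s\uparrow T$ it tends to $\int\zeta\,e(u_T)\le\varepsilon/2$. Hence \eqref{eq:energy}, \eqref{eq:main-T} and \eqref{eq:global} give
\[
\frac\varepsilon2\le\int_t^T\!\!\int_\Sigma\bigl(|\T|^2+|\T||du||\nabla\zeta|\bigr)
\le C(T-t)\biggl(1+\frac1{\rho\sqrt{|\ln\rho|}}+\frac1{\lambda\sqrt{|\ln\lambda|}}\biggr).
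\]
On $(0,1/4]$ the function $r\sqrt{|\ln r|}$ is increasing and less than $1$. So the last term dominates, and
\[
\lambda\sqrt{|\ln\lambda|}\le C\varepsilon^{-1}(T-t).
\]
In particular $\lambda\le C\varepsilon^{-1}(T-t)$, so $|\ln\lambda|\ge\frac12|\ln(T-t)|$ for $t$ near $T$. Inserting this in the last display proves the theorem.
\end{proof}

\section{The explicit energy threshold}\label{sec:gap}

We no longer assume \eqref{H}, which was not used in deriving \eqref{eq:div} or \eqref{eq:evolution}. The proof of part (1) is the classical computation of $\Delta\ln|\Phi|^2$, as in Schoen--Yau~\cite{SY}. As noted in \cite{HLS}, the bound also follows from work of Kokarev~\cite{Kokarev}. Part (2) is a standard rescaling argument.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
(1) Give $S^2$ the unit round metric, and let $w=|\Phi(\omega)|^2$. Suppose $\omega$ is not holomorphic. In conformal coordinates, harmonicity reads $\nabla_1X=J\nabla_2X$, as in \eqref{eq:hopf}. So $X$ is a holomorphic section for the complex structure $-J$, and the zeros of $w$ are isolated.

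The same equation holds at any given point in an orthonormal frame which is parallel at that point. In such a frame, $w=2|X|^2$, $|\nabla\Phi|^2=4|\nabla_2X|^2$, and
\[
|\nabla w|^2=16\bigl(\langle J\nabla_2X,X\rangle^2+\langle\nabla_2X,X\rangle^2\bigr)\le2w|\nabla\Phi|^2 .
\]
Since $\langle\R_\Phi\Phi,\Phi\rangle\le\frac12H_*w^2$, equations \eqref{eq:evolution} and \eqref{eq:bochner} give $\Delta w\ge2|\nabla\Phi|^2+2w-H_*w^2$. Hence, for $\epsilon>0$,
\[
\Delta\ln(w+\epsilon)\ge\frac{2w-H_*w^2}{w+\epsilon}.
\]
Integrating and letting $\epsilon\downarrow0$, we get $0\ge8\pi-2H_*E_{\bar\partial}(\omega)$. If $\omega$ is holomorphic and nonconstant, apply this to its composition with a reflection of $S^2$.

(2) Suppose $\Phi$ is unbounded. Choose $(x_n,t_n)$, with $t_n\uparrow T$, such that
\[
r_n^{-1}:=|\Phi|(x_n,t_n)=\max_{\Sigma\times[0,t_n]}|\Phi|\longrightarrow\infty .
\]
Put $v_n(y,s)=u(\exp_{x_n}(r_ny),t_n+r_n^2s)$ for $-1\le s\le0$, and $w_n=|\Phi(v_n)|^2$, using the rescaled metrics. Then $w_n\le1=w_n(0,0)$, and $(\partial_s-\Delta)w_n\le Cw_n$ by \eqref{eq:evolution}. The parabolic mean value inequality gives $\int_{-1}^0\int_{D_1}w_n\ge2c$ for some fixed $c>0$. Since $w_n\le1$, the set of times $s$ with $\int_{D_1}w_n(s)\ge c$ has measure bounded below. Also,
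\[
\int_{-1}^0\|\T(v_n)\|_2^2\,ds\le E(u(t_n-r_n^2))-E_*\longrightarrow0 .
\]
So there are $s_n\in[-1,0]$ with $\int_{D_1}w_n(s_n)\ge c$ and $\|\T(v_n(s_n))\|_2\to0$.

A sequence of maps with bounded energy and tension tending to zero in $L^2$ subconverges to a harmonic map, strongly in $W^{1,2}_{\rm loc}$ away from finitely many points~\cite{Struwe,DT}. The limit $\omega$ of $v_n(s_n)$ has finite energy, and so extends to a harmonic sphere by Sacks--Uhlenbeck~\cite{SU}. Because $w_n\le1$, we have $\int_{D_1}|\Phi(\omega)|^2\ge c$, and $\omega$ is not holomorphic.

Finally, $E-2E_{\bar\partial}$ is the integral of the pulled-back K\"ahler form, which is a homotopy invariant. So $E_{\bar\partial}(u(t))$ is nonincreasing, and Fatou's lemma gives $E_{\bar\partial}(\omega)\le E_{\bar\partial}(u(0))<\delta_N$. This contradicts (1).
\end{proof}

\end{document}
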